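\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rs}{\widehat{\C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title[Curve attractors in infinite degree]{Curve attractors are finite for entire maps but not for meromorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A postsingularly finite map acts on isotopy classes of curves by taking preimages. This action is known to have a finite global attractor for polynomials, and for non-Latt\`es rational maps with four postcritical points. We decide what becomes of both theorems in infinite degree. The first survives: every postsingularly finite entire function has a finite global curve attractor, and curves shorten exponentially until they reach it. The second fails: every self-map of a countable set occurs in the action on curves of some transcendental meromorphic function with four postsingular points.
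\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon\C\to\rs$ be a transcendental meromorphic function or a polynomial of degree at least two. It is \emph{postsingularly finite} if there is a finite set $A\subset\C$ such that $A\cup\{\infty\}$ contains $f(A)$ and all critical and asymptotic values of $f$. Fix such a set of \emph{marked points}, with $\#A\ge3$, and put $X=\C-A$. A \emph{curve} is a simple closed curve in $X$, usually taken up to isotopy, that encloses at least two marked points but not all of them. Since $f$ is a covering over $X$, each component of the preimage of a curve $\gamma$ is either a simple closed curve or a line with both ends at $\infty$. The components that are curves are the \emph{lifts} of $\gamma$. Lifting is the analog, for noninvertible maps, of the action of a mapping class on curves, and it is the operation in terms of which Thurston characterized rational maps \cite{DH}.

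A \emph{finite global attractor} is a finite set $\cA$ of curves, closed under lifting, such that for each curve $\gamma$ and all large $j$, every $j$-fold lift of $\gamma$ lies in $\cA$. The \emph{global curve attractor problem} asks whether such a set exists. Pilgrim conjectured that it does for postcritically finite rational maps other than the flexible Latt\`es maps; see \cite{Pi}. Two general theorems are known. Belk, Lanier, Margalit and Winarski \cite{BLMW} proved the conjecture for polynomials, and Wang and Zhang \cite{WZ} showed that the convergence is then exponentially fast. Bartholdi, Dudko and Pilgrim \cite{BDP} proved it for non-Latt\`es maps with four postcritical points. Further families are treated in \cite{BHI,BHL,Wu}.

Much of Thurston's theory has been carried over to transcendental maps \cite{HSS,PPRS,Pr}, but to our knowledge the attractor problem has had no answer there in either direction. The existing proofs do not transfer directly. Those for polynomials use Hubbard trees and external rays, and the four-point theorem uses the finite degree of a correspondence on moduli space; compare \cite[\S1.2]{Pr}. We settle the transcendental versions of both theorems, and the answers are opposite.

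For entire functions we allow more than lifts. Let $D$ be the closed disk in $\C$ bounded by $\gamma$. Every component $W$ of $f^{-1}(\inter D)$ is simply connected, although it may be unbounded. If $W$ contains at least two marked points but not all of them, choose a closed disk in $W$ that has these points in its interior. We call its boundary a \emph{pullback} of $\gamma$. Every lift is isotopic to a pullback, and for polynomials the two notions agree. We write $\ell(\gamma)$ for the length of the hyperbolic geodesic in $X$ isotopic to $\gamma$.

\begin{thm}[Curve attractors in infinite degree]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $f$ be a postsingularly finite entire function, with any set $A$ of marked points. Then $f$ has a finite global attractor for pullbacks, and hence for lifts. Moreover, there are constants $M$ and $0<c<1$ such that every $j$-fold pullback $\gamma_j$ of every curve $\gamma$ satisfies
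\[ \ell(\gamma_j)\le M\bigl(c^j\,\ell(\gamma)+1\bigr). \]
\item There is a transcendental meromorphic function with exactly four postsingular points, counting $\infty$, that has infinitely many curves isotopic to one of their own lifts. It also has a \emph{wandering} curve, that is, an infinite sequence of successive lifts no two of which are isotopic.
\end{enumerate}
\end{thm}

\begin{cor}[Finitely many periodic curves]\label{cor:periodic}
A postsingularly finite entire function has finitely many periodic curves and no wandering curve.
\end{cor}

Three remarks describe the scope of Theorem \ref{thm:main}.

\begin{enumerate}
\item For polynomials, statement 1 recovers the attractor of \cite{BLMW} and the exponential rate of \cite{WZ}. The proof given here treats all entire functions at once, and it uses neither rays nor Hubbard trees.
\item The function in statement 2 has no asymptotic values, and its local degrees are at most $4$. Its three finite postsingular points all map to one superattracting fixed point. It has infinitely many poles, and we do not know whether a four-point example can have only finitely many.
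\item Neither statement bears on Pilgrim's conjecture for rational maps that are not polynomials.
\end{enumerate}

Statement 1 rests on two facts about spiders, in the sense of Hubbard and Schleicher \cite{HS}. A \emph{leg} at $a\in A$ is a properly embedded arc in $X$ from $a$ to $\infty$. A \emph{spider} $\cS$ consists of pairwise disjoint legs, one at each marked point. The length $|\lambda|$ of a leg is the length of its geodesic representative outside fixed cusp neighborhoods, and $|\cS|$ is the largest length of a leg of $\cS$. We say that $\cS$ \emph{carries} a curve if some representative of the curve bounds a disk that misses the legs at all marked points outside the disk. Spiders can be pulled back, as explained in Section \ref{sec:notation}. In the next two theorems $f$ is entire.

\begin{thm}[Legs contract]\label{thm:legs}
There are constants $C$ and $0<c<1$ with the following property. If $a\in A$, if $\lambda$ is a leg at $f(a)$, and if $\lambda'$ is a lift of $\lambda$ at $a$, then $|\lambda'|\le c|\lambda|+C$.
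\end{thm}

\begin{thm}[Spiders carry curves]\label{thm:carry}
Let $n=\#A$. There is a constant $C_1$ such that the following hold for every curve $\gamma$.
\begin{enumerate}
\item Some spider $\cS$ with $|\cS|\le\ell(\gamma)+C_1$ carries $\gamma$.
\item If $\cS$ carries $\gamma$, then $\ell(\gamma)\le n(2|\cS|+1)$.
\item If $\cS$ carries $\gamma$, then every pullback of $\cS$ carries every pullback of $\gamma$.
\end{enumerate}
\end{thm}

To prove Theorem \ref{thm:legs} we follow a geodesic from one horoball to another. We gain length by the Schwarz lemma on a compact core, and we lose a bounded amount at the horoballs. Floyd, Parry and Pilgrim \cite[\S6]{FPP} use an estimate of this kind on Teichm\"uller space, as do the authors of \cite{BDP}. Here it takes place in the dynamical plane, where the simplicity of legs controls the cusps. Mihaljevi\'c-Brandt \cite{MB} used hyperbolic contraction to show that the iterated lifts of a single leg at a repelling fixed point fall into finitely many homotopy classes. The existence of an invariant spider for some iterate is proved in \cite{PPRS}. What we need beyond these results is a bound that is uniform over all legs. Theorem \ref{thm:carry} plays the part that lifted trees play in \cite{BLMW}.

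Statement 2 is a special case of a realization theorem. Suppose $\#A=3$. A homeomorphism from the square pillowcase to $\rs$ that takes the corners to $A\cup\{\infty\}$ labels the curves by slopes $p/q\in\Q\cup\{1/0\}$. For $p/q$ in lowest terms, put $\height(p/q)=\max\{|p|,|q|\}$. Disjoint curves are now isotopic, so lifting defines a \emph{slope function} $\mu_f$. We set $\mu_f(s)=\odot$ if the curve of slope $s$ has no lift, and $\height(\odot)=0$.

\begin{thm}[Prescribing the slope function]\label{thm:prescribe}
Let $\theta$ assign to each positive integer $k$ a slope or the symbol $\odot$. Suppose that $\height(\theta(k))\le Lk$ for some constant $L$ and all $k$. Then there are a transcendental meromorphic function $f$, with postsingular set $\{0,1,w,\infty\}$, and a labeling of curves by slopes such that
\[ \mu_f(1/k)=\theta(k)\qquad\text{for all }k\ge1. \]
The function $f$ has no asymptotic values, its local degrees are at most $4$, and $f(0)=f(1)=f(w)=f'(0)=0$.
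\end{thm}

\begin{cor}[Every countable system occurs]\label{cor:universal}
Let $T$ be a self-map of a countable set $E$. Then there are a function $f$ as in Theorem \ref{thm:prescribe} and an injection $\iota$ of $E$ into the set of slopes such that $\mu_f\circ\iota=\iota\circ T$.
\end{cor}

The growth hypothesis in Theorem \ref{thm:prescribe} is necessary, by Proposition \ref{prop:linear}. The function $f$ is obtained from an elliptic function by cutting and folding infinitely many distant slits. Such slits are the spin mirrors of Cannon, Floyd, Parry and Pilgrim \cite{CFPP} and the slit-folds of Fr\k{a}czek and Schmoll \cite{FS}.

\medskip
\noindent{\bf Organization.} Section \ref{sec:notation} fixes notation. Section \ref{sec:derive} obtains statement 1 of Theorem \ref{thm:main} from Theorems \ref{thm:legs} and \ref{thm:carry}, which are proved in Sections \ref{sec:legs} and \ref{sec:carry}. Section \ref{sec:examples} is independent of these proofs. It establishes Theorem \ref{thm:prescribe}, and with it Corollary \ref{cor:universal} and statement 2.

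\section{Notation}\label{sec:notation}

In Sections \ref{sec:notation}--\ref{sec:carry} the function $f$ is entire. We use standard facts about curves and arcs on surfaces, for which see \cite[Chapter 1]{FM}.

{\bf Cusps.} Give $X$ its complete metric of curvature $-1$. For $p\in A\cup\{\infty\}$ and $t\ge0$, let $N_p(t)$ be the open cusp neighborhood of $p$ bounded by the horocycle of length $e^{-t}$. Write $N_p=N_p(0)$. The closures of the $N_p$ in $X$ are pairwise disjoint embedded punctured disks \cite[\S4.4]{Bu}. The set
\[ K(t)=X-\bigcup_pN_p(t) \]
is compact.

In a half-plane model in which the cusp group is generated by $z\mapsto z+1$, the set $N_p$ lifts to $\{\operatorname{Im}z>1\}$. A nonvertical geodesic that reaches height $1$ crosses its own translate. Hence a simple complete geodesic meets $\overline{N}_p$ only in rays that run straight out to $p$. In particular, simple closed geodesics lie in $K(0)$.

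{\bf Legs.} Homotopies of legs are proper homotopies in $X$. Each leg is homotopic to a unique geodesic, which is again a leg. The geodesic representatives of the legs of a spider form a spider isotopic to the given one.

The geodesic representative of a leg $\lambda$ at $a$ meets $K(0)$ in a single segment, and $|\lambda|$ is the length of that segment. In the universal cover this segment is the shortest path between two horoballs. So if $\lambda$ is homotopic to a path made of a ray in $\overline N_a$, a compact path $\beta$, and a ray in $\overline N_\infty$, then
\begin{equation}\label{eq:short}
|\lambda|\le\operatorname{length}(\beta).
\end{equation}

{\bf Pullbacks of curves.} Let $D$ be the disk bounded by a curve $\gamma$. If $f$ maps a Jordan curve into $D$, then it maps the inside of that Jordan curve into $\inter D$, by the argument principle and openness. This shows that the components of $f^{-1}(\inter D)$ are simply connected. It also shows that each lift of $\gamma$ bounds one of them, and so is isotopic to a pullback.

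The isotopy class of the pullback defined by a component $W$ does not depend on the disk chosen in $W$. An isotopy of $\C$ relative to $A$ lifts under $f$ to an isotopy relative to $f^{-1}(A)\supset A$. Thus the set of pullbacks of $\gamma$, up to isotopy, depends only on the isotopy class of $\gamma$.

{\bf Pullbacks of spiders.} Put $Y=\C-f^{-1}(A)$. Then $Y\subset X$, and $f\colon Y\to X$ is a covering. Let $a\in A$, and let $\lambda$ be a leg at $f(a)$. A \emph{lift of $\lambda$ at $a$} is a component of $f^{-1}(\lambda)$ with an end at $a$. There is at least one. Its other end tends to $\infty$, because $f$ is bounded on bounded sets, so it is a leg at $a$. For the same reason a homotopy of $\lambda$ lifts to a homotopy of legs at $a$.

Given a spider, choose for each $a\in A$ a lift at $a$ of its leg at $f(a)$. These lifts are distinct components of the preimage of the spider, so they are disjoint. The spider they form is a \emph{pullback} of the given one.

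\section{Deriving the attractor}\label{sec:derive}

We assume Theorems \ref{thm:legs} and \ref{thm:carry} in this section.

\begin{proof}[Proof of statement 1 of Theorem \ref{thm:main}]
Put $R=1+C/(1-c)$, and let $\cA$ be the set of curves carried by some spider $\cS$ with $|\cS|\le R$. By Theorem \ref{thm:carry}(2), the curves in $\cA$ have bounded length, so $\cA$ is finite. If $|\cS|\le R$, then every pullback of $\cS$ has length at most $cR+C\le R$. By Theorem \ref{thm:carry}(3), the set $\cA$ is therefore closed under pullback.

Let $\gamma=\gamma_0,\gamma_1,\dots$ be successive pullbacks. Choose a spider $\cS_0$ that carries $\gamma$ and has $|\cS_0|\le\ell(\gamma)+C_1$. Let $\cS_0,\cS_1,\dots$ be any sequence of successive pullbacks. Then $\cS_j$ carries $\gamma_j$, and Theorem \ref{thm:legs} gives
\[ |\cS_j|\le c^j\bigl(\ell(\gamma)+C_1\bigr)+\frac{C}{1-c}. \]
It follows that $\gamma_j\in\cA$ as soon as $c^j(\ell(\gamma)+C_1)\le1$. Combining the last display with $\ell(\gamma_j)\le n(2|\cS_j|+1)$ gives the length estimate.
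\end{proof}

A periodic curve must lie in $\cA$, and every infinite sequence of successive pullbacks eventually stays in $\cA$. This gives Corollary \ref{cor:periodic}.

\section{Legs contract}\label{sec:legs}

The covering $f\colon Y\to X$ preserves hyperbolic length, and the inclusion $Y\subset X$ decreases it. The decrease is uniform on compact sets. The lifted leg may leave the relevant compact set, but it is simple, so its excursions into the cusps can be cut short.

\begin{proof}[Proof of Theorem \ref{thm:legs}]
We first choose the constants. Take $T\ge0$ so large that the following two conditions hold.
\begin{enumerate}
\item[(i)] For each $a\in A$, the component of $f^{-1}(N_{f(a)}(T)\cup\{f(a)\})$ containing $a$ lies in $N_a\cup\{a\}$.
\item[(ii)] $f^{-1}(N_\infty(T))\subset N_\infty$.
\end{enumerate}
Condition (i) can be met because $f$ is nonconstant near $a$. Condition (ii) can be met because $f$ is bounded on the compact set $\C-N_\infty$.

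We have $Y\ne X$. Otherwise $f$ would be a locally isometric self-covering of a surface of finite area, and it would have degree one. By the Schwarz lemma, the hyperbolic densities satisfy $\rho_X<\rho_Y$ throughout $Y$. The set
\[ Z=K(1)\cap f^{-1}(K(T)) \]
is a compact subset of $Y$. So there is a constant $c$ with $1/2\le c<1$ such that $\rho_X\le c\rho_Y$ on $Z$.

Now let $\lambda'$ be a lift at $a$ of a leg $\lambda$ at $f(a)$. Homotopies lift, so we may assume that $\lambda$ is a geodesic. It then consists of a ray in $N_{f(a)}(T)$, a segment of length $|\lambda|+2T$ in $K(T)$, and a ray in $N_\infty(T)$. By (i) and (ii), the parts of $\lambda'$ over the two rays lie in $N_a$ and in $N_\infty$.

Let $\beta$ be the subarc of $\lambda'$ from its first exit from $N_a$ to its last entry into $N_\infty$. Then $\beta$ lies over the middle segment of $\lambda$. Hence $\beta\subset f^{-1}(K(T))$, and the length of $\beta$ in $Y$ is at most $|\lambda|+2T$.

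An \emph{excursion} of $\beta$ is a component of $\beta\cap N_p$ for some puncture $p$. Call it \emph{deep} if it meets $N_p(1)$. A deep excursion has length at least $2$ in $X$, and so also in $Y$. In particular there are finitely many of them.

Because $\lambda'$ is embedded, each excursion is a crosscut of the disk $N_p\cup\{p\}$, and $p$ lies on only one side of it. The excursion is therefore homotopic in $X$, relative to its endpoints, to an arc of $\partial N_p$. This arc has length at most $1$. Replace every deep excursion by such an arc, and call the new path $\beta^*$.

The length in $X$ of each new arc is at most half the length in $Y$ of the excursion that it replaces. The rest of $\beta$ lies in $Z$, where $\rho_X\le c\rho_Y$. By \eqref{eq:short},
\[ |\lambda'|\le\operatorname{length}_X(\beta^*)\le c\cdot\operatorname{length}_Y(\beta)\le c\bigl(|\lambda|+2T\bigr). \]
The theorem holds with $C=2T$.
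\end{proof}

\section{Spiders carry curves}\label{sec:carry}

Let $\cS=(\lambda_a)_{a\in A}$ be a spider, and let $B$ be a proper subset of $A$ with at least two points. The legs at the points of $A-B$, together with their endpoints, form a tree in $\rs$. Let $\gamma(\cS,B)$ be the boundary of a thin regular neighborhood of this tree.

\begin{lemma}\label{lemma:model}
A curve enclosing exactly the marked points $B$ is carried by $\cS$ if and only if it is isotopic to $\gamma(\cS,B)$. In that case it has a representative whose disk misses $\lambda_a$ for $a\notin B$ and meets $\lambda_a$ in an initial segment for $a\in B$.
\end{lemma}

\begin{proof}
The complement $U$ of the tree is an open disk, and $U\cap A=B$. Suppose that $D\subset U$ is a closed disk with $B$ in its interior. Then $U-D$ is an annulus without marked points, so $\partial D$ is isotopic to $\gamma(\cS,B)$. Conversely, $\gamma(\cS,B)$ bounds such a disk.

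For the last assertion, apply a homeomorphism of the plane that puts $A$ on the unit circle and makes each $\lambda_a$ the ray $\{ra:r>1\}$. A thin neighborhood of the union of the radii $[0,a]$, $a\in B$, is a disk in $U$ of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:carry}]
For statement 1, fix once and for all a geodesic spider $\cS^0=(\sigma_a)$. Take $\gamma$ to be a geodesic. Let $D$ be its disk, and put $B=A\cap D$. Let $A'$ be the set of those $a$ for which $\sigma_a$ meets $\gamma$. Then $B\subset A'$.

For $a\in A'$, let $\delta_a$ be the part of $\sigma_a$ from $a$ to its first point on $\gamma$. Choose one point $b\in B$, and let $\delta_\infty$ be the part of $\sigma_b$ from its last point on $\gamma$ to $\infty$. Remove from $\gamma$ a short open arc that contains no endpoint of these arcs. What remains of $\gamma$, together with the arcs $\delta_a$ and $\delta_\infty$, is a tree in $\rs$. The points of $A'\cup\{\infty\}$ are leaves of this tree.

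The paths in the tree from the points $a\in A'$ to $\infty$ can be pushed off one another, by drawing parallel strands along the edges that they share. This produces disjoint legs $\lambda_a$, $a\in A'$, as close to these paths as we please. For $a\notin A'$, put $\lambda_a=\sigma_a$. This leg lies outside $D$ and meets the tree only at $\infty$. We obtain a spider $\cS$.

For $a\notin B$, the leg $\lambda_a$ misses a slightly shrunken copy of $D$. So $\cS$ carries $\gamma$. Since $\gamma\subset K(0)$, inequality \eqref{eq:short} gives $|\lambda_a|\le\ell(\gamma)+2|\cS^0|$ for every $a$. We may take $C_1=2|\cS^0|$.

For statement 2, we may replace $\cS$ by the isotopic geodesic spider. By Lemma \ref{lemma:model}, the curve $\gamma$ is isotopic to some $\gamma(\cS,B)$. The latter is homotopic to a loop that runs twice along $\lambda_a\cap K(0)$ for each $a\in A-B$, and a total of once around $\partial N_p$ for each $p\in(A-B)\cup\{\infty\}$. This loop has length at most $2n|\cS|+n$.

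For statement 3, represent $\gamma$ by a disk $D$ as in the last assertion of Lemma \ref{lemma:model}. Let $\cS'=(\lambda'_a)$ be a pullback of $\cS$. Let $\gamma'$ be the pullback of $\gamma$ defined by a component $W$ of $f^{-1}(\inter D)$. The disk of $\gamma'$ lies in $W$ and contains $A\cap W$. So it suffices to show that $\lambda'_a$ misses $W$ whenever $a\in A-W$.

If $f(a)\notin D$, then $\lambda_{f(a)}$ misses $D$, and $\lambda'_a$ misses all of $f^{-1}(D)$. If $f(a)\in D$, then $\lambda'_a$ meets $f^{-1}(\inter D)$ in an initial segment. That segment lies in the component of $f^{-1}(\inter D)$ containing $a$, and this component is not $W$.
\end{proof}

\section{Meromorphic maps with prescribed slope functions}\label{sec:examples}

We now prove Theorem \ref{thm:prescribe}. We first build a branched covering from a plane to the pillowcase for which the required lifts exist. We then choose conformal structures that turn it into a postsingularly finite function.

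{\bf The pillowcase.} Let $\Gamma$ be the group of maps $z\mapsto\pm z+2v$ of $\R^2$ with $v\in\Z^2$, and let $\pi\colon\R^2\to Q=\R^2/\Gamma$ be the quotient map. The sphere $Q$ consists of two square faces glued along a Jordan curve, the \emph{seam}, which has four edges and four corners. Put
\[ e_1=\pi([0,1]\times\{0\}),\qquad e_2=\pi(\{0\}\times[0,1]). \]

A line of slope $p/q$ that misses $\Z^2$ projects to a curve of slope $p/q$. This curve crosses each horizontal edge $|p|$ times and each vertical edge $|q|$ times, and these numbers are minimal. The pure mapping class group of $Q$, with its corners marked, is the level two congruence subgroup of $\mathrm{PSL}_2(\Z)$; see \cite[\S2.2.5]{FM}. In particular, a pure mapping class that preserves the isotopy classes of $e_1$ and $e_2$ fixes the slopes $0/1$ and $1/0$, and so is trivial.

For $k\ge1$, let $\gamma_k$ be the curve of slope $1/k$ with
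\[ \pi^{-1}(\gamma_k)=\{(x,y):x-ky\in\Z+\tfrac12\}. \]

Fix an even integer $m\ge L+1$. Mark the three points $(0,-m)$, $(0,0)$ and $(0,m)$ on the $y$-axis $V$, and let $I$ be the segment that they span. All three project to $\pi(0,0)$. Fix an orientation-preserving homeomorphism $h_0\colon\R^2\cup\{\infty\}\to Q$ that takes $V\cup\{\infty\}$ to the seam, with
\[ (0,m)\mapsto\pi(1,0),\quad (0,0)\mapsto\pi(0,0),\quad (0,-m)\mapsto\pi(0,1),\quad \infty\mapsto\pi(1,1). \]

{\bf Mirrors.} A \emph{mirror} is a horizontal segment, disjoint from $V$, whose endpoints and midpoint lie in $\Z^2$. Consider a family of mirrors at distinct heights. Slit the plane along each mirror, and glue each of the two sides of the slit to itself by the half-turn about the midpoint. Call the resulting surface $\Sigma$. A straight line that meets a mirror continues in $\Sigma$ from the symmetric point on the same side, in the opposite direction.

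Each surgery takes place in a thin rectangle about the mirror, and we take these rectangles to be disjoint from one another and from $V$. Slitting makes the rectangle an annulus, and the two folds zip the hole shut, so the rectangle becomes a disk again. Hence there is a homeomorphism $\Sigma\to\R^2$ that is the identity outside the rectangles. Composing it with $h_0$ gives a homeomorphism
\[ h\colon\Sigma\cup\{\infty\}\to Q. \]

The half-turns belong to $\Gamma$, so $\pi$ induces a map $F\colon\Sigma\to Q$. The surface $\Sigma$ is tiled by unit squares, each of which $F$ maps homeomorphically to a face. There are two squares at the midpoint of each side of a mirror, eight at the point formed by its two endpoints, and four at every other vertex. So $F$ is a branched covering of infinite degree, with local degrees $1$, $2$ and $4$, branched only over the corners. Every component of the preimage of a small disk is relatively compact, so $F$ has no asymptotic values.

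\begin{lemma}[Placing the mirrors]\label{lemma:mirrors}
For every $R>0$ there is a family of mirrors with the following properties.
\begin{enumerate}
\item No mirror meets the disk $\{|z|<R\}$, and there are infinitely many disjoint annuli $\{R_k<|z|<2R_k\}$, with $R_k\ge R$, that meet no mirror.
\item If $\theta(k)$ is a slope, then $F^{-1}(\gamma_k)$ has a closed component whose image under $h$ has slope $\theta(k)$.
\item If $\theta(k)=\odot$, then no closed component of $F^{-1}(\gamma_k)$ meets $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R_1=R$. At stage $k$ we place finitely many mirrors outside the disk $\{|z|\le 2R_k\}$, and we then choose $R_{k+1}>2R_k$ so that they lie in $\{|z|<R_{k+1}\}$. This gives statement 1. If $\theta(k)=\odot$, we place no mirrors at stage $k$.

Suppose that $\theta(k)$ is a slope, and write $u=x-ky$. Let $\eta$ be the preimage under $h_0$ of a straight curve of slope $\theta(k)$. The marked points cut $V$ into four intervals, and $\eta$ crosses each of them at most $Lk\le mk-1$ times. Number the crossings $1,\dots,2N$ in order of increasing $u$.

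The arcs of $\eta$ to the right of $V$ pair off the crossings, and so do the arcs to the left. Call these pairs $i<j$ right and left \emph{chords}. Two chords on the same side do not cross. Hence the crossings strictly between $i$ and $j$ are paired with one another on that side, and $j-i$ is odd.

The marked points have $u=-mk,0,mk$. They cut the range $|u|<2mk$ into four intervals, each containing $mk$ elements of $\Z+\frac12$. We can therefore choose $u_1<\dots<u_{2N}$ in $\Z+\frac12$, with $|u_i|<2mk$, such that
\[ u_i-\tfrac12\equiv i\pmod 2 \]
and the point of $V$ with $u=u_i$ lies in the same one of the four intervals of $V$ as the $i$th crossing. To do so, use consecutive values in each interval, starting with its first or second value.

To each chord $i<j$ we assign the segment
\[ \{(x,y_0): u_i-\tfrac12\le x-ky_0\le u_j+\tfrac12\}. \]
Here $y_0$ is an integer, positive for right chords and negative for left chords, with
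\begin{equation}\label{eq:high}
|y_0|>\max\{2m(2k+1),\,2R_k\}.
\end{equation}
We choose these heights to be distinct, and so that on each side a larger value of $j-i$ receives a larger value of $|y_0|$. Since $j-i$ is odd, $u_i+u_j$ is even. So the segment is a mirror. It lies on the same side of $V$ as its chord, and its half-turn exchanges $u=u_i$ with $u=u_j$. Mirrors of different stages have different heights, by the choice of the $R_k$.

The mirrors of stage $k$ lie in the band $B_k=\{|x-ky|\le2mk\}$. We claim that they miss $B_{k'}$ for every $k'\ne k$. Let $(x,y_0)$ lie on one of them, and put $d=|k-k'|\ge1$. By \eqref{eq:high},
\[ |x-k'y_0|\ge d|y_0|-2mk\ge d\bigl(|y_0|-2mk\bigr)>2md(k+1)\ge2mk'. \]
This proves the claim. Thus the only mirrors that meet $B_k$ are those of stage $k$.

If $\theta(k)=\odot$, then no mirror meets $B_k$. Each component of $F^{-1}(\gamma_k)$ that meets $I$ is then a complete straight line, which gives statement 3.

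Suppose again that $\theta(k)$ is a slope, and let $i<j$ be a right chord. Follow the line $u=u_i$ to the right from $V$. It crosses the mirror of this chord. Any other mirror that it crosses belongs to a right chord enclosing this one, and so lies farther out. The same holds for the line $u=u_j$. Hence in $\Sigma$ these two lines join, at their own mirror, into an arc of $F^{-1}(\gamma_k)$ in the right half of $\Sigma$. Left chords behave in the same way.

These arcs have the same pairings as the arcs of $\eta$, so together they form one closed component $\gamma'$ of $F^{-1}(\gamma_k)$. The curves $h(\gamma')$ and $h_0(\eta)$ cross the same edges in the same order along the seam, and their crossings are paired in the same way in each face. A system of disjoint arcs in a disk is determined up to isotopy by the pairing of its endpoints. So the two curves are isotopic, which is statement 2.
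\end{proof}

{\bf Conformal structures.} For $\tau$ in the upper half-plane, give $\R^2$ the complex coordinate $x+\tau y$. This makes $Q$ and $\Sigma$ into Riemann surfaces $Q_\tau$ and $\Sigma_\tau$, and $F$ into a holomorphic map.

Let $g_\tau\colon Q_\tau\to\rs$ be the conformal map that sends $\pi(0,0)$, $\pi(1,0)$, $\pi(1,1)$ to $0$, $1$, $\infty$. Put $w(\tau)=g_\tau(\pi(0,1))$. The map $g_\tau\circ\pi$ is a M\"obius transform of a Weierstrass function, so $g_\tau$ depends continuously on $\tau$. The function $w$ is a M\"obius transform of the elliptic modular function, so it is locally biholomorphic. The symmetries of the square give
\[ w(i)=-1,\qquad g_i(e_1)=[0,1],\qquad g_i(e_2)=[-1,0]. \]

Take the mirrors from Lemma \ref{lemma:mirrors}. The annuli in that lemma are nested and have equal moduli, so $\Sigma_i$ is conformally equivalent to $\C$. So is $\Sigma_\tau$, since the identity $\Sigma_i\to\Sigma_\tau$ is quasiconformal. Let $\Phi_\tau\colon\Sigma_\tau\to\C$ be the conformal map with $\Phi_\tau(0,0)=0$ and $\Phi_\tau(0,m)=1$. Put
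\[ w^*(\tau)=\Phi_\tau(0,-m). \]
The map $\Phi_\tau\circ\Phi_i^{-1}$ is quasiconformal and fixes $0$ and $1$. Its Beltrami coefficient is $(i-\tau)/(i+\tau)$ times a unimodular function that does not depend on $\tau$. Normalized solutions of the Beltrami equation depend continuously on the coefficient \cite{AB}, so $w^*$ is continuous.

\begin{lemma}[Matching the markings]\label{lemma:fixed}
If $R$ is large enough, then there is a value of $\tau$ with $w^*(\tau)=w(\tau)$ such that $\Phi_\tau$ is isotopic to $g_\tau\circ h$ relative to the three marked points and $\infty$.
\end{lemma}

\begin{proof}
Put $P_1=\{\operatorname{Re}z>-\frac12\}$ and $P_2=\{\operatorname{Re}z<\frac12\}$. Choose $0<\varepsilon<\frac14$ so small that $w$ has a continuous inverse on the disk $\Delta=\{|z+1|\le\varepsilon\}$, with image a set $\Omega\ni i$ on which
\[ |\tau-i|\le\tfrac12,\qquad g_\tau(e_1)\subset P_1,\qquad g_\tau(e_2)\subset P_2. \]
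This choice does not involve the mirrors.

Let $\tau\in\Omega$, and use the coordinate $\zeta=(x+\tau y)/(\tau m)$ near the origin of $\Sigma_\tau$. In this coordinate $I=[-1,1]$, and the marked points are $-1$, $0$, $1$. Since $|x+\tau y|\ge|x+iy|/2$ and $|\tau|\le3/2$, the disk $\{|\zeta|<R/(3m)\}$ meets no mirror. On this disk $\Phi_\tau$ is a univalent function of $\zeta$ that fixes $0$ and $1$. By the Koebe distortion theorem, once $R/m$ is large in terms of $\varepsilon$ alone,
\begin{equation}\label{eq:koebe}
|\Phi_\tau(\zeta)-\zeta|\le\varepsilon\qquad\text{for }|\zeta|\le1.
\end{equation}
In particular $w^*(\tau)\in\Delta$. So $w^*\circ(w|_\Omega)^{-1}$ is a continuous self-map of $\Delta$. Brouwer's theorem gives $\tau\in\Omega$ with $w^*(\tau)=w(\tau)$.

For this $\tau$, the orientation-preserving homeomorphisms $\Phi_\tau$ and $g_\tau\circ h$ agree on the marked points and at $\infty$. Both send the upper half of $I$ to an arc from $0$ to $1$ in $P_1$; for $\Phi_\tau$ this follows from \eqref{eq:koebe}. The half-plane $P_1$ contains no other point of $\{0,1,w(\tau),\infty\}$. In a disk with two marked points, all embedded arcs joining these points are isotopic, so our two arcs are isotopic. The same argument applies to the lower half of $I$, using $P_2$.

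It follows that $g_\tau^{-1}\circ\Phi_\tau\circ h^{-1}$ is a pure mapping class of $Q$ that preserves the classes of $e_1$ and $e_2$. Such a class is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prescribe}]
Take $R$ and $\tau$ as in Lemma \ref{lemma:fixed}, write $w=w(\tau)$, and put
\[ f=g_\tau\circ F\circ\Phi_\tau^{-1}\colon\C\to\rs. \]
This function is meromorphic, and it is transcendental because $F$ has infinite degree. It has no asymptotic values, and its local degrees are at most $4$. Its critical values are exactly $0$, $1$, $w$ and $\infty$, since $F$ has local degree $2$ at every lattice point off the mirrors.

The points $0$, $1$, $w$ are the images under $\Phi_\tau$ of the marked points of $\Sigma$. So $f$ sends each of them to $0$ with local degree $2$. The postsingular set is therefore $\{0,1,w,\infty\}$.

Label curves by slopes using $g_\tau$. We have $f^{-1}(g_\tau(\gamma_k))=\Phi_\tau(F^{-1}(\gamma_k))$, and $\Phi_\tau$ is isotopic to $g_\tau\circ h$. If $\theta(k)$ is a slope, then Lemma \ref{lemma:mirrors}(2) gives $\mu_f(1/k)=\theta(k)$. A simple closed curve in $\Sigma$ that misses $I$ encloses all of the marked points or none of them. So if $\theta(k)=\odot$, then Lemma \ref{lemma:mirrors}(3) gives $\mu_f(1/k)=\odot$.
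\end{proof}

{\bf Consequences.} Take $\theta(k)=1/k$ for even $k$, and $\theta(k)=1/(k+2)$ for odd $k$. The curves of slopes $1/2,1/4,1/6,\dots$ are then fixed, and the curve of slope $1/1$ wanders. This is statement 2 of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:universal}]
List the elements of $E$ as $x_1,x_2,\dots$, and define the \emph{level} of $x\in E$ by
\[ r(x)=\min\{j+t: j\ge1,\ t\ge0,\ T^t(x_j)=x\}. \]
Then $r(T(x))\le r(x)+1$, and at most $r$ points have level $r$. So there is an injection $\kappa$ of $E$ into the positive integers with $2^{r(x)}\le\kappa(x)<2^{r(x)+1}$. It satisfies $\kappa(T(x))\le4\kappa(x)$.

Put $\theta(\kappa(x))=1/\kappa(T(x))$, and put $\theta(k)=\odot$ for all other $k$. Apply Theorem \ref{thm:prescribe} with $L=4$, and let $\iota(x)=1/\kappa(x)$.
\end{proof}

{\bf The growth hypothesis.} The following bound is the analog of \cite[Proposition 5.3]{FPP}. It shows that Theorem \ref{thm:prescribe} realizes every possible restriction of a slope function to the slopes $1/k$.

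\begin{prop}\label{prop:linear}
If $f$ is a postsingularly finite meromorphic function and $\#A=3$, then there is a constant $L$ such that $\height(\mu_f(s))\le L\cdot\height(s)$ for every slope $s$.
\end{prop}

\begin{proof}
Let $g\colon Q\to\rs$ define the labeling. A change of labeling changes heights by a bounded factor, so we may assume that $g(\pi(1,1))=\infty$. Then $g(e_1)$ and $g(e_2)$ are compact arcs in $\C$. Pull back the flat structure of $Q$ to $\C$ by $g^{-1}\circ f$. Each of the two arcs is homotopic in $X$, keeping its ends, to a path made of finitely many flat segments.

A generic straight curve of slope $s$ crosses a fixed flat segment in $Q$ at most a constant times $\height(s)$ times. So each of its lifts crosses the two paths at most $L\cdot\height(s)$ times, where $L$ does not depend on $s$. A lift of slope $p/q$ must cross them at least $|p|$ and $|q|$ times, respectively.
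\end{proof}

\end{document}
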